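\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\bR}{\mathbb{R}}
\newcommand{\bfE}{\mathbf{E}}
\newcommand{\bfP}{\mathbf{P}}
\newcommand{\bfb}{\mathbf{b}}
\newcommand{\bfq}{\mathbf{q}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\diff}{\mathrm{d}}
\newcommand{\lob}{\underline{\bfb}}
\newcommand{\upb}{\overline{\bfb}}
\renewcommand{\labelenumi}{(\roman{enumi})}

\theoremstyle{plain}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Cor}[Thm]{Corollary}
\theoremstyle{definition}
\newtheorem{Rem}[Thm]{Remark}
\numberwithin{equation}{section}

\begin{document}

\begin{center}
{\Large\bf A short proof of the characterization of optimal periodic dividends and capital injections for Markov additive processes}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
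Noba recently characterized all optimal strategies in de Finetti's problem with periodic dividends and capital injections, for a Markov additive process with a general modulating component. We give a short, self-contained proof. The marginal value of capital is constructed as the fixed point of a contraction. Integrating it gives an exact formula for the loss of a strategy, from which both necessity and sufficiency can be read off. A comparison of fixed points then describes the optimal barriers in terms of hitting times. One of these hitting times must be adjusted when the process is not quasi-left-continuous, and an example shows that the original statement fails without the adjustment.
\end{abstract}

\section{Introduction}

This paper concerns de Finetti's optimal dividend problem with capital injections. A firm may pay dividends at the epochs of an independent renewal process. It must keep its capital non-negative through injections, which are available at all times and cost $\beta>1$ per unit. It maximizes the expected net present value (NPV) of the dividends less this cost. The uncontrolled capital is the additive component $X$ of a Markov additive process (MAP) $(X,Y)$, where $Y$ is a right process on a Radon space $E$.

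In this periodic--classical setting, Noba \cite[Theorems 3.2 and 3.3]{Nob2026} determined all the optimal strategies. They inject as little as possible, and they pay dividends so as to bring high capital levels into an interval $[\lob(Y),\upb(Y)]$. The interval is characterized by two inequalities for Laplace transforms of hitting times. Our purpose is to give a simpler proof of these two theorems.

We recall the closest earlier work. Barrier strategies were proved optimal for spectrally negative L\'evy processes in \cite{APP2007} and, with Poissonian dividend times, in \cite{NPYY2018}. L\'evy processes with two-sided jumps were treated in \cite{Nob2021,MNP2025}. For finite $E$, the papers \cite{MMNP2023,MNPY2024} iterate over regime switches, following \cite{JP2012}. All of these verify a variational inequality. For general $E$, the only proof we know is that of \cite{Nob2026}, which takes fourteen lemmas. It approximates the value function by finite-horizon problems, proves necessity by modifying a strategy, and differentiates the NPV of barrier strategies by coupling controlled paths. It then identifies the barriers by means of randomized passage times.

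We work from the start with the marginal value of capital, as follows.
\begin{enumerate}
\item We solve an equation $w=K(w\vee1)$, where $K$ is a contraction on bounded functions. The barriers are the levels at which $w$ crosses $1$.
\item We integrate this equation in the capital variable. A telescoping sum expresses the NPV of a strategy as a fixed function minus explicit non-negative losses. The optimal strategies are those whose losses vanish.
\item We observe that the Laplace transforms solve an affine version of the same equation, and we compare the fixed points.
\end{enumerate}
This requires no finite-horizon approximation, coupling of controlled paths or randomization, and no separate proof of necessity.

Several ingredients are borrowed. The equation for $w$ is the Bellman equation of a stopping problem with absorption at zero. The idea of integrating such a problem to solve a reflected control problem is due to Karatzas and Shreve \cite{KS1985} and El Karoui and Karatzas \cite{EK1989}. Ferrari and Schuhmann \cite{FS2019} applied it to dividends and capital injections for Brownian motion, and \cite{MT2008} uses a related unit-by-unit analysis for Markov-modulated inventories. Monotone contractions and telescoping are standard in discounted dynamic programming \cite{Bla1965}. From \cite{Nob2026} we take the division of time at dividend opportunities and the reduction to minimal injections (Lemma 3.8 there). The expression defining $K$ also appears there, as a derivative in the proof of Lemma 3.10. What we add is the direct route from $K$ to the loss formula (Lemma \ref{loss}) and the comparison argument (Lemma \ref{compare}). No result of the papers above is used in our proofs.

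Section \ref{prelim} sets up the problem, and Section \ref{main} states and proves the theorems. Appendix \ref{wording} explains two differences from the wording of \cite{Nob2026}, one of which is a necessary correction. We do not revisit the supplementary results of \cite{Nob2026} on fine semi-continuity and on the approximation of continuous dividend payments.

\section{Preliminaries}\label{prelim}

\subsection{Markov additive process}

Let $E$ be a Radon space. Let $(X,Y)$ be a right process on $\bR\times E$ with infinite lifetime, filtration $(\cF_t)$ and laws $\bfP_{(x,y)}$, such that $X$ is c\`adl\`ag. The MAP property says that $(X,Y)$ under $\bfP_{(x,y)}$ has the law of $(x+X,Y)$ under $\bfP_{(0,y)}$. By the Markov property, it suffices to require this at each fixed time. With $X^*_t:=\sup_{s\le t}|X_s|$, we assume, as in \cite{Nob2026}, that
\[
M:=\sup_{y\in E}\bfE_{(0,y)}[X^*_1]<\infty .
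\]
Measurability on $E$ means Borel measurability if the transition function is Borel, and universal measurability otherwise. Thus expectations are measurable in the starting point. We write $a^+:=a\vee0$, $a^-:=(-a)\vee0$ and $\inf\varnothing=\min\varnothing:=\infty$.

\subsection{Optimal dividend problem with capital injections}

Fix $\beta>1$, $q>0$ and a measurable function $\bfq:E\to(q,\infty)$. The discount factor is
\[
D_t:=\exp\Big(-\int_0^t\bfq(Y_s)\,\diff s\Big),\qquad D_\infty:=0 .
\]
As is implicit in \cite{Nob2026}, the integral is finite for finite $t$. Hence $D$ is positive on $[0,\infty)$ and continuous on $[0,\infty]$.

Let $0=T_0<T_1<\cdots$ be stopping times whose increments are i.i.d.\ with law $\nu$ on $(0,\infty)$ and independent of $(X,Y)$. Put $T:=T_1$. The Markov property at $T_n$ is part of the setting of \cite[Section 2.2.2]{Nob2026}. Together with the MAP property, it reads as follows.
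\begin{itemize}
\item[(M)] Given $\cF_{T_n}$, the \emph{restarted path} $\big(X_{T_n+\cdot}-X_{T_n},\,Y_{T_n+\cdot},\,(T_{n+k}-T_n)_k\big)$ has the law of $(X,Y,(T_k)_k)$ under $\bfP_{(0,Y_{T_n})}$.
\end{itemize}

A \emph{strategy} is a pair $\pi=(L,R)$ of non-negative, non-decreasing, adapted c\`adl\`ag processes, with $L_{0-}=R_{0-}=0$, such that, a.s.\ under every $\bfP_{(x,y)}$,
\[
U_t:=X_t-L_t+R_t\ge0,\qquad L_t=\sum_{n\ge1}\ell_n1_{\{T_n\le t\}},\qquad t\ge0 .
\]
Here $\ell_n:=\Delta L_{T_n}$ is the $n$-th dividend, which is $\cF_{T_n}$-measurable. The set $\Pi$ of \emph{admissible} strategies consists of those with $\bfE_{(x,y)}[\int_{[0,\infty)}D_t\,\diff R_t]<\infty$ for all $(x,y)$. For $\pi\in\Pi$, set
\[
v_\pi(x,y):=\bfE_{(x,y)}\Big[\sum_{n\ge1}D_{T_n}\ell_n-\beta\int_{[0,\infty)}D_t\,\diff R_t\Big],
\qquad V:=\sup_{\pi\in\Pi}v_\pi .
\]
We call $\pi$ \emph{optimal} if $v_\pi=V$ on $\bR\times E$.

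Two bounds will settle all questions of integrability. First,
\[
\bfE_{(x,y)}[D_{T_n}]\le\gamma^n,\qquad\text{where }\gamma:=\int e^{-qt}\nu(\diff t)<1 .
\]
Second, the Markov property gives $\bfE_{(x,y)}[X^*_k]\le|x|+kM$ for integers $k\ge1$. So $H:=\sum_{k\ge1}e^{-q(k-1)}X^*_k$ is integrable under each $\bfP_{(x,y)}$, and
\begin{equation}\label{H}
B:=\sup_{y\in E}\bfE_{(0,y)}[H]<\infty,\qquad D_tX^*_t\le H,\qquad \lim_{t\to\infty}D_tX^*_t=0\ \text{ a.s.}
\end{equation}

\subsection{Reflection between dividend opportunities}

We first describe one period, under $\bfP_{(0,y)}$. Put
\[
I_t:=-\inf_{s\le t}X_s,\qquad \tau(u):=\inf\{t\ge0:I_t>u\},\quad u\in\bR .
\]
Thus $\tau(u)$ is the first passage time of $u+X$ below $0$. It is non-decreasing and right-continuous in $u$, vanishes for $u<0$, and has left limits $\tau(u-)=\inf\{t\ge0:I_t\ge u\}$.

The least cumulative injection that keeps $a+X$ non-negative is $(I_t-a)^+$, which includes a lump $a^-$ at time $0$. The resulting capital at time $T$ and the discounted injections are
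\begin{equation}\label{ZC}
\begin{aligned}
Z(a)&:=X_T+(a\vee I_T),\\
C(a)&:=\int_{[0,T]}D_t\,\diff(I_t-a)^+=\int_a^\infty D_{\tau(u)}1_{\{u<I_T\}}\,\diff u ,
\end{aligned}
\end{equation}
where the last equality is the change of variables $t=\tau(u)$. Splitting the time axis at the integers gives $C(0)\le H$, and hence $a^-\le C(a)\le a^-+H$.

We say that a strategy has \emph{minimal injections} if $R$ equals
\[
R^L_t:=\sup_{s\le t}(L_s-X_s)^+,\qquad t\ge0 .
\]
For any strategy, let $U_{(n-)}:=U_{T_n-}+\Delta X_{T_n}$ be the capital at $T_n$ before any action. For a strategy with minimal injections, put
\[
A_0:=X_0,\qquad Z_n:=(U_{(n-)})^+,\qquad A_n:=Z_n-\ell_n,\qquad n\ge1 .
\]
Then $U_{T_n}=A_n^+$ and $\Delta R_{T_n}=(U_{(n-)}-\ell_n)^-=(U_{(n-)})^-+A_n^-$. We charge the first summand to the period ending at $T_n$, and the second to the period starting there. Each period is then a copy of \eqref{ZC} with $a=A_n$. That is, for $n\ge0$,
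\begin{equation}\label{periods}
Z_{n+1}=Z(A_n),\qquad C_n:=C(A_n),\qquad \int_{[0,\infty)}D_t\,\diff R_t=\sum_{k\ge0}D_{T_k}C_k ,
\end{equation}
where $Z(A_n)$ and $C(A_n)$ are computed from the path restarted at $T_n$. Since $R^L_{T_n-}\le L_{T_n-}+X^*_{T_n}$, we also have
\begin{equation}\label{Zbound}
0\le Z_n\le2X^*_{T_n}.
\end{equation}

A \emph{barrier} is a measurable function $\bfb:E\to[0,\infty)$. The Markov-modulated periodic--classical barrier strategy $\pi_\bfb$ has minimal injections and pays, recursively, $\ell_n=(Z_n-\bfb(Y_{T_n}))^+$. It has $A_n\ge0$ for $n\ge1$. By \eqref{periods} and (M), its expected discounted injections are at most $x^-+B/(1-\gamma)$, so $\pi_\bfb\in\Pi$.

\section{Optimal strategies in the periodic--classical setting}\label{main}

We begin with the statements. For a barrier $\bfb$, define
\begin{align*}
\tau^-_0&:=\inf\{t>0:X_t<0\},&
T^+_{\bfb-}&:=\min\{T_k:k\ge1,\ X_{T_k}\ge\bfb(Y_{T_k})\},\\
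\widehat\tau&:=\inf\{t\ge0:\textstyle\inf_{s\le t}X_s\le0\},&
T^+_{\bfb}&:=\min\{T_k:k\ge1,\ X_{T_k}>\bfb(Y_{T_k})\},
\end{align*}
and
\begin{align*}
\rho_\bfb(x,y)&:=\bfE_{(x,y)}\big[D_{T^+_{\bfb-}};T^+_{\bfb-}\le\tau^-_0\big]
+\beta\,\bfE_{(x,y)}\big[D_{\tau^-_0};\tau^-_0<T^+_{\bfb-}\big],\\
\rho^1_\bfb(y)&:=\rho_\bfb(\bfb(y),y),\\
\rho^2_\bfb(y)&:=\bfE_{(\bfb(y),y)}\big[D_{T^+_{\bfb}};T^+_{\bfb}<\widehat\tau\big]
+\beta\,\bfE_{(\bfb(y),y)}\big[D_{\widehat\tau};\widehat\tau\le T^+_{\bfb}\big].
\end{align*}
Put $\widehat E^\bfb:=\{y\in E:\rho^1_\bfb(y)\le1\le\rho^2_\bfb(y)\}$, and let $\Xi$ be the set of barriers with $\widehat E^\bfb=E$.

\begin{Thm}\label{thmA}
There is a unique pair of barriers $\lob\le\upb$ such that $\Xi$ consists exactly of the barriers $\bfb$ with $\lob\le\bfb\le\upb$ on $E$. In particular, $\lob$ and $\upb$ are finite and belong to $\Xi$.
\end{Thm}

Let $\Pi^*$ be the set of $\pi\in\Pi$ that satisfy the following two conditions, a.s.\ under every $\bfP_{(x,y)}$.
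\begin{enumerate}
\item For each $n\ge1$:
\begin{enumerate}
\item if $U_{(n-)}\le\lob(Y_{T_n})$, then $\ell_n=0$;
\item if $U_{(n-)}>\lob(Y_{T_n})$, then $U_{(n-)}-\ell_n\in[\lob(Y_{T_n}),\upb(Y_{T_n})]$.
\end{enumerate}
\item $R=R^L$.
\end{enumerate}

\begin{Thm}\label{thmB}
The set of optimal strategies is $\Pi^*$.
\end{Thm}

Put $E^\bfb:=\{y\in E:\lob(y)\le\bfb(y)\le\upb(y)\}$. Call a measurable set $E'\subset E$ \emph{full} if $\bfP_{(0,y)}(Y_T\in E')=1$ for every $y\in E$.

\begin{Cor}\label{cor}
For a barrier $\bfb$, the following are equivalent: $\pi_\bfb$ is optimal; $E^\bfb$ is full; $\widehat E^\bfb$ is full.
\end{Cor}

\begin{Rem}
These are Theorems 3.2 and 3.3, Proposition 3.4 and Corollary 3.5 of \cite{Nob2026}, with two changes. First, $\widehat\tau$ replaces $\inf\{t\ge0:X_t\le0\}$. This makes no difference if $X$ is quasi-left-continuous or has no positive jumps, but in general Theorem \ref{thmA} is false without it. Second, (i)(b) makes explicit the convention of \cite{Nob2026} that a dividend does not exceed the available capital. See Appendix \ref{wording}.
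\end{Rem}

The proof has three steps.
\begin{itemize}
\item[\textbf{Step 1}] We construct the marginal value $w$ and define $\lob$ and $\upb$ from it. From then on, $\Pi^*$ and $E^\bfb$ refer to these two functions.
\item[\textbf{Step 2}] We compute the loss of a strategy and obtain Theorem \ref{thmB}.
\item[\textbf{Step 3}] We show that $\lob$ and $\upb$ are the functions of Theorem \ref{thmA}.
\end{itemize}

\medskip\noindent\textbf{Step 1.}
Let $\cM$ be the set of measurable functions $\bR\times E\to[0,\beta]$, which is complete for the supremum metric. Let $\Gamma$ be the closed subset of functions that are non-increasing and right-continuous in $x$. Define $K:\cM\to\cM$ by
\begin{equation}\label{K}
Kh(x,y):=\bfE_{(0,y)}\Big[\beta D_{\tau(x)}1_{\{x<I_T\}}+D_T\,h(x+X_T,Y_T)1_{\{x\ge I_T\}}\Big].
\end{equation}
In words, an extra unit of capital either saves an injection during the first period, or survives until $T$ and is then worth $h$.

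The map $K$ preserves order, and $\|Kh-Kh'\|_\infty\le\gamma\|h-h'\|_\infty$. It also maps $\Gamma$ into $\Gamma$. Indeed, for $h\in\Gamma$, the integrand in \eqref{K} is non-increasing and right-continuous in $x$ on each of $(-\infty,I_T)$ and $[I_T,\infty)$. It is at least $\beta D_T$ on the first interval and at most $\beta D_T$ on the second.

\begin{Lem}\label{fixed}
The equation $w=K(w\vee1)$ has a unique solution $w\in\cM$. It belongs to $\Gamma$, equals $\beta$ for $x<0$, and satisfies $w(\infty,y):=\lim_{x\to\infty}w(x,y)<1$ for all $y\in E$.
\end{Lem}

\begin{proof}
The map $h\mapsto K(h\vee1)$ is a contraction of $\cM$ that preserves $\Gamma$. It therefore has a unique fixed point $w$, and $w\in\Gamma$. For $x<0$, the integrand in \eqref{K} is $\beta$. By dominated convergence,
\[
w(\infty,y)=\bfE_{(0,y)}\big[D_T\,(w(\infty,Y_T)\vee1)\big].
\]
So $s:=\sup_yw(\infty,y)\le\beta$ satisfies $s\le\gamma(s\vee1)$, which forces $s\le\gamma<1$.
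\end{proof}

We define
\[
\lob(y):=\inf\{x:w(x,y)\le1\},\qquad \upb(y):=\inf\{x:w(x,y)<1\}.
\]
By Lemma \ref{fixed}, $0\le\lob\le\upb<\infty$ and
\begin{equation}\label{cross}
x\ge\lob(y)\iff w(x,y)\le1,\qquad\quad x\le\upb(y)\iff w(x-,y)\ge1 .
\end{equation}
These equivalences also show that $\lob$ and $\upb$ are measurable.

\medskip\noindent\textbf{Step 2.}
For $(x,y)\in\bR\times E$, put
\[
F(x,y):=\int_0^xw(u,y)\,\diff u,\qquad G(x,y):=\int_0^x(w(u,y)\vee1)\,\diff u .
\]
Both are bounded by $\beta|x|$ in absolute value. The \emph{loss} from paying the capital down from $z$ to $a\le z$ is
\begin{equation}\label{delta}
\begin{aligned}
\delta(z,a,y)&:=G(z,y)-(z-a)-F(a,y)\\
&\phantom{:}=\int_a^z(w(u,y)-1)^+\diff u+\int_{-\infty}^a(1-w(u,y))^+\diff u\ \ge\ 0 .
\end{aligned}
\end{equation}
By \eqref{cross}, the first integral vanishes exactly when $a=z$ or $a\ge\lob(y)$. The second vanishes exactly when $a\le\upb(y)$. For a strategy with minimal injections, put $\delta_n:=\delta(Z_n,A_n,Y_{T_n})$. Since $Z_n=(U_{(n-)})^+$ and $\lob\ge0$, we conclude that
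\begin{equation}\label{zero}
\delta_n=0\iff\text{condition (i) holds at }T_n .
\end{equation}

\begin{Lem}\label{loss}
There is a function $W:\bR\times E\to\bR$ such that, for every $\pi\in\Pi$ with minimal injections and every $(x,y)\in\bR\times E$,
\[
v_\pi(x,y)=W(x,y)-\bfE_{(x,y)}\Big[\sum_{n\ge1}D_{T_n}\delta_n\Big].
\]
\end{Lem}

\begin{proof}
Under $\bfP_{(0,y)}$, put $J(a):=D_TG(Z(a),Y_T)-\beta C(a)$. By \eqref{ZC}, for $a\in\bR$,
\[
J(a)-J(0)=\int_0^a\Big(\beta D_{\tau(u)}1_{\{u<I_T\}}+D_T\,(w\vee1)(u+X_T,Y_T)1_{\{u\ge I_T\}}\Big)\diff u .
\]
The integrand is bounded and has expectation $K(w\vee1)(u,y)=w(u,y)$. Hence
\begin{equation}\label{one}
\bfE_{(0,y)}[J(a)]=F(a,y)+c(y),\qquad\text{where }c(y):=\bfE_{(0,y)}[J(0)].
\end{equation}
Since $|J(0)|\le2\beta H$, we have $|c|\le2\beta B$.

Now fix $\pi$ and $(x,y)$, write $\bfE$ for $\bfE_{(x,y)}$, and put $g_n:=D_{T_n}G(Z_n,Y_{T_n})$. By \eqref{H} and \eqref{Zbound}, $D_{T_n}Z_n$ is integrable and $\bfE[g_n]\to0$. By admissibility, $D_{T_n}C_n$ is integrable. Since $-C_n\le A_n\le Z_n$ for $n\ge1$, all the terms below are integrable.

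We apply \eqref{one} to the path restarted at $T_n$, with the $\cF_{T_n}$-measurable level $a=A_n$. By (M) and \eqref{periods}, this gives
\[
\bfE\big[g_{n+1}-\beta D_{T_n}C_n\big]=\bfE\big[D_{T_n}F(A_n,Y_{T_n})+D_{T_n}c(Y_{T_n})\big],\qquad n\ge0 .
\]
The term $D_{T_n}F(A_n,Y_{T_n})$ equals $F(x,y)$ for $n=0$. For $n\ge1$ it equals $g_n-D_{T_n}(\ell_n+\delta_n)$, by \eqref{delta}. Summing over $0\le n\le N$, we obtain
\begin{multline*}
\bfE\Big[\sum_{n=1}^ND_{T_n}\ell_n-\beta\sum_{n=0}^ND_{T_n}C_n\Big]+\bfE\Big[\sum_{n=1}^ND_{T_n}\delta_n\Big]\\
=F(x,y)+\sum_{n=0}^N\bfE\big[D_{T_n}c(Y_{T_n})\big]-\bfE[g_{N+1}].
\end{multline*}
As $N\to\infty$, the right-hand side tends to
\[
W(x,y):=F(x,y)+\sum_{n\ge0}\bfE_{(0,y)}\big[D_{T_n}c(Y_{T_n})\big],
\]
which is finite and does not depend on $\pi$. Monotone convergence applies to each of the three sums on the left, and the second has a finite limit by admissibility. With \eqref{periods}, this proves the lemma.
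\end{proof}

\begin{proof}[Proof of Theorem \ref{thmB}]
Let $\pi=(L,R)\in\Pi$. For $s\le t$ we have $R_t\ge R_s\ge(L_s-X_s)^+$, so $R\ge R^L$. Since $D_t=\int_t^\infty\bfq(Y_s)D_s\,\diff s$, Fubini's theorem gives
\[
\int_{[0,\infty)}D_t\,\diff R_t=\int_0^\infty\bfq(Y_t)D_tR_t\,\diff t ,
\]
and likewise for $R^L$. Thus $(L,R^L)$ is admissible. Let $\delta_n$ denote its losses. By Lemma \ref{loss},
\[
W(x,y)-v_\pi(x,y)=\bfE_{(x,y)}\Big[\beta\int_0^\infty\bfq(Y_t)D_t\,(R_t-R^L_t)\,\diff t+\sum_{n\ge1}D_{T_n}\delta_n\Big].
\]
Both terms are non-negative. By right-continuity, the first vanishes exactly when (ii) holds. In that case, by \eqref{zero}, the second vanishes exactly when (i) holds. Therefore $v_\pi\le W$, with equality on $\bR\times E$ if and only if $\pi\in\Pi^*$. The strategy $\pi_{\lob}$ belongs to $\Pi^*$, so $W=V$.
\end{proof}

\noindent\textbf{Step 3.}
Fix a barrier $\bfb$, and put
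\[
\chi(x,y):=1_{\{x<\bfb(y)\}},\qquad K_\bfb h:=K\big(1+(h-1)\chi\big).
\]
Like $K$, the map $K_\bfb$ is an order-preserving contraction of $\cM$.

\begin{Lem}\label{rho}
The fixed point of $K_\bfb$ is $\rho_\bfb$. Moreover, $\rho_\bfb(\bfb(y)-,y)=\rho^2_\bfb(y)$ for $y\in E$.
\end{Lem}

\begin{proof}
Under $\bfP_{(0,y)}$, let $\sigma(x):=\min\{T_k:k\ge1,\ x+X_{T_k}\ge\bfb(Y_{T_k})\}$. If $\sigma(x)$ is finite, then $x+X_{\sigma(x)}\ge0$. So in all cases $\tau(x)<\sigma(x)$ is equivalent to $x<I_{\sigma(x)}$, and
\begin{equation}\label{rhopath}
\rho_\bfb(x,y)=\bfE_{(0,y)}\Big[\beta D_{\tau(x)}1_{\{x<I_{\sigma(x)}\}}+D_{\sigma(x)}1_{\{x\ge I_{\sigma(x)}\}}\Big].
\end{equation}
On $\{x<I_T\}$, the integrand is $\beta D_{\tau(x)}$. On $\{x\ge I_T,\ x+X_T\ge\bfb(Y_T)\}$, it is $D_T$. On the remaining event, its conditional expectation given $\cF_T$ is $D_T\rho_\bfb(x+X_T,Y_T)$, by (M). Hence $\rho_\bfb=K_\bfb\rho_\bfb$.

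Now let $x\uparrow a:=\bfb(y)$. On each path, $\sigma(x)$ is eventually equal to
\[
\sigma':=\min\{T_k:k\ge1,\ a+X_{T_k}>\bfb(Y_{T_k})\}.
\]
If $\sigma'<\infty$, then $1_{\{x<I_{\sigma'}\}}\to1_{\{a\le I_{\sigma'}\}}=1_{\{\tau(a-)\le\sigma'\}}$. If $\sigma'=\infty$, the integrand in \eqref{rhopath} is $\beta D_{\tau(x)}$. In both cases it converges to
\[
\beta D_{\tau(a-)}1_{\{\tau(a-)\le\sigma'\}}+D_{\sigma'}1_{\{\sigma'<\tau(a-)\}} .
\]
Here $\tau(a-)$ and $\sigma'$ are the times $\widehat\tau$ and $T^+_\bfb$ for the path $a+X$. Dominated convergence gives the second claim.
\end{proof}

For $h\in\Gamma$ or $h=\rho_\bfb$, let
\[
S(h):=\{y\in E:h(\bfb(y),y)\le1\le h(\bfb(y)-,y)\}.
\]
Then $E^\bfb=S(w)$ by \eqref{cross}, and $\widehat E^\bfb=S(\rho_\bfb)$ by Lemma \ref{rho}.

\begin{Lem}\label{compare}
If $E^\bfb$ or $\widehat E^\bfb$ is full, then $\rho_\bfb=w$, and consequently $E^\bfb=\widehat E^\bfb$.
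\end{Lem}

\begin{proof}
By \eqref{K}, two functions that agree on $\bR\times E'$, with $E'$ full, have the same image under $K$. If $h\in\Gamma$, then $h\vee1=1+(h-1)\chi$ on $\bR\times S(h)$. Therefore
\begin{equation}\label{agree}
h\in\Gamma\text{ and }S(h)\text{ is full}\quad\Longrightarrow\quad K(h\vee1)=K_\bfb h .
\end{equation}
If $E^\bfb$ is full, then \eqref{agree} gives $w=K_\bfb w$, so $w=\rho_\bfb$.

Suppose that $\widehat E^\bfb$ is full. It suffices to show that $\rho_\bfb\in\Gamma$, for then \eqref{agree} gives $\rho_\bfb=K(\rho_\bfb\vee1)$, so $\rho_\bfb=w$. The map
\[
h\longmapsto K\big(1+(h-1)^+\chi\big)
\]
is a contraction that preserves $\Gamma$. Let $h\in\Gamma$ be its fixed point. Then $K_\bfb h\le h$, and iterating gives $\rho_\bfb=\lim_nK_\bfb^nh\le h$. For $y\in\widehat E^\bfb$ and $x<\bfb(y)$, it follows that
\[
h(x,y)\ge h(\bfb(y)-,y)\ge\rho_\bfb(\bfb(y)-,y)\ge1 .
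\]
Thus $(h-1)^+\chi=(h-1)\chi$ on $\bR\times\widehat E^\bfb$. Hence $h=K_\bfb h$, and so $\rho_\bfb=h\in\Gamma$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmA}]
By Lemma \ref{compare}, $\widehat E^\bfb=E$ if and only if $E^\bfb=E$. This is the asserted description of $\Xi$. The functions $\lob$ and $\upb$ are unique because they are the least and greatest elements of $\Xi$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
The last two conditions are equivalent by Lemma \ref{compare}. If $E^\bfb$ is full, then (M) gives $Y_{T_n}\in E^\bfb$ a.s.\ for all $n\ge1$, so $\pi_\bfb\in\Pi^*$. Otherwise, choose $y$ with $\bfP_{(0,y)}(Y_T\notin E^\bfb)>0$. For large $x$, the event $\{Y_T\notin E^\bfb,\ X_T>(\bfb\vee\lob)(Y_T)\}$ has positive $\bfP_{(x,y)}$-probability. On this event, $\pi_\bfb$ has $U_{(1-)}\ge X_T>\lob(Y_T)$ and $U_{(1-)}-\ell_1=\bfb(Y_T)$, which violates (i)(b). Theorem \ref{thmB} concludes the proof.
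\end{proof}

\appendix
\section{Comparison with the original statements}\label{wording}

Nothing in this appendix is needed for the proofs above.

\medskip\noindent\textbf{The hitting time.}
In \cite{Nob2026}, the role of $\rho^2_\bfb$ is played by
\[
\widetilde\rho^{\,2}_\bfb(y):=\bfE_{(\bfb(y),y)}\big[D_{T^+_\bfb};T^+_\bfb<\tau^-_{0+}\big]+\beta\,\bfE_{(\bfb(y),y)}\big[D_{\tau^-_{0+}};\tau^-_{0+}<T^+_\bfb\big],
\]
where $\tau^-_{0+}:=\inf\{t\ge0:X_t\le0\}$. Since $\widehat\tau\le\tau^-_{0+}$, a pathwise comparison gives $\widetilde\rho^{\,2}_\bfb\le\rho^2_\bfb$. So a barrier that satisfies the original inequalities always belongs to $\Xi$.

The times $\tau^-_{0+}$ and $T^+_\bfb$ cannot be finite and equal, because $X\le0$ at the first and $X>0$ at the second. Hence $\widetilde\rho^{\,2}_\bfb=\rho^2_\bfb$ whenever $\widehat\tau=\tau^-_{0+}$ a.s. To see when this holds, note that the stopping times $\tau_k:=\inf\{t\ge0:X_t<1/k\}$ increase to $\widehat\tau$, with $X_{\tau_k}\le1/k$ when $\tau_k<\infty$. On $\{\widehat\tau<\tau^-_{0+}\}$ we therefore have $\lim_kX_{\tau_k}\le0<X_{\widehat\tau}$. This event is null if $X$ has no positive jumps or is quasi-left-continuous. The latter case covers L\'evy processes and MAPs with finite $E$.

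A general right process can approach $0$ and jump away without reaching it, and then the original statement can fail. Take $E=[0,1)$, $\bfq\equiv1$, $\beta=3$ and $T_n=n$. Under $\bfP_{(x,y)}$, let $Y_t$ be the fractional part of $y+t$, and let $X_t:=x+y-Y_t$. This deterministic right-continuous flow is a right process and a MAP, with $M\le1$. Let $\bfb$ be any barrier, and start at $(\bfb(0),0)$.
\begin{itemize}
\item If $\bfb(0)<1$, then $\tau^-_0=\bfb(0)<T$, so $\rho^1_\bfb(0)=3e^{-\bfb(0)}>1$.
\item If $\bfb(0)\ge1$, then $X$ stays strictly positive, so $\widetilde\rho^{\,2}_\bfb(0)\le e^{-1}<1$.
\end{itemize}
Thus no barrier satisfies $\rho^1_\bfb\le1\le\widetilde\rho^{\,2}_\bfb$ on $E$, contrary to \cite[Theorem 3.2]{Nob2026} as printed. In this example, $w(x,y)=3e^{-x^+}$ for $x<1-y$ and $w(x,y)=e^{-1}$ otherwise. Theorems \ref{thmA} and \ref{thmB} hold with $\lob(y)=\upb(y)=1-y$.

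\medskip\noindent\textbf{Condition (i)(b).}
In \cite{Nob2026}, this condition is written with $U_{T_n}$ in place of $U_{(n-)}-\ell_n$. Under (ii) we have $U_{T_n}=(U_{(n-)}-\ell_n)^+$. The two forms therefore differ only when $\lob(Y_{T_n})=0$ and the dividend exceeds the capital, the excess being injected back at once. Such payments are understood to be excluded in \cite{Nob2026}, where Step 1 notes that the strategies in question satisfy $\ell_n\le(U_{(n-)})^+$. They must be excluded, since \eqref{delta} gives $\delta_n\ge(\beta-1)A_n^-$.

\end{document}
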